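\documentclass[journal,onecolumn]{IEEEtran}

\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}

\DeclareMathOperator{\RANK}{rank}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathcal{E}}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{construction}{Construction}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}

\title{The Length of Optimal Locally Repairable Codes\\ with Equal or Unequal Local Distances}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A locally repairable code (LRC) is optimal if its minimum distance $d$ meets the Singleton-type bound.
We study how long an optimal LRC over $\F_q$ can be when $d$ is fixed and the local codes have distance $\delta$.
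For large $d$, the known constructions have length about $q^{\delta/2}$.
We construct optimal LRCs of length $\Omega(q^{\delta-1+1/(t-1)})$, where $t=\lfloor (d-1)/\delta\rfloor\ge2$.
With information locality the construction applies to every locality $r$,
and comes within a factor $q$ of the upper bound $O(q^\delta)$.
With all-symbol locality it applies whenever $r>d-\delta$.
We also prove a converse for codes whose global parity checks are evaluations at $O(q)$ points,
a class that contains our codes.
In this class the maximum length is $q^{\delta-1+\Theta(1/d)}$,
which for $\delta=2$ confirms a conjecture of Xing and Yuan within the class.
Under unequal locality, each class of symbols attains the exponent of its own local distance, and all do so in the same code.
\end{abstract}

\section{Introduction}

\subsection{Background}

A storage system has to survive rare failures of many nodes, and it has to repair frequent failures of a few nodes cheaply.
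Locally repairable codes (LRCs) serve both purposes \cite{Gopalan12}.
Under $(r,\delta)$-locality \cite{Prakash12,Kamath14}, a symbol belongs to a small group
in which $\delta-1$ erasures can be repaired by reading $r$ symbols.
Larger failures are left to the minimum distance $d$ of the whole code.
Locality lowers the largest possible value of $d$, and a code meeting the resulting Singleton-type bound is called \emph{optimal}.

Frequently read data may call for a smaller $r$ or a larger $\delta$ than the rest.
This leads to codes with unequal locality \cite{Kadhe16,Zeh16,Chen17}.
Kim and Lee \cite{KimLee17} proved the Singleton-type bound for several ordered classes of $(r,\delta)$-locality
and attained it with Gabidulin codes.
Their field is exponentially large in the length $n$.
Sum-rank codes reduce it to a polynomial in $n$ whose degree is the largest locality \cite{MK19}.

With the best distance known, the remaining question is how small the field can be,
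or equivalently how long an optimal code over $\F_q$ can be.
For equal locality, Tamo and Barg \cite{Tamo14} reach length about $q$.
Guruswami, Xing and Yuan \cite{GXY} showed that optimal LRCs of fixed distance, unlike MDS codes, can be polynomially longer than $q$.
For $\delta=2$, Xing and Yuan \cite{XY18} conjectured that this advantage fades as the distance grows,
in the sense that the length is at most $q^{1+O(1/d)}$.
Bounds and superlinear constructions for general $\delta$ followed in \cite{CMST,CS,KWG,XY22}.
To our knowledge, the best exponents obtained in this line of work approach about $\delta/2$ for large $d$.
The upper bounds have exponent $\delta$ or more.

\subsection{Contributions and Organization}

Our main result raises the achievable exponent to more than $\delta-1$ for every fixed distance (Theorem~\ref{thm:main}).
For information locality, this determines the exponent of the maximum length to within an additive error smaller than one,
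where the gap had been a factor of about two (Corollary~\ref{cor:equal}).
The theorem is proved for unequal locality.
There, a class of local distance $\delta_j$ can hold more than $q^{\delta_j-1}$ symbols, regardless of the weaker classes.

Second, we show that $\delta-1$ is the exact limit as $d$ grows for codes of \emph{curve type} (Theorem~\ref{thm:curve}).
These include all codes with disjoint local groups whose global parity checks come from a Reed--Solomon code,
or from an algebraic curve with $O(q)$ rational points, with arbitrary multipliers and arbitrary local codes.
Third, we give explicit codes with unequal locality that exceed this limit,
so the restriction to curve type cannot be removed in general (Proposition~\ref{prop:explicit}).

The tools are elementary.
The construction uses the deletion method, with a count that generalizes the greedy argument of \cite{GXY}.
It departs from the earlier constructions for $\delta\ge3$ in letting evaluation points coincide freely
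and using the local checks to destroy the dependencies that result.
The converse reduces to a variant of the Moore bound.
We do not settle the conjecture of Xing and Yuan for unrestricted codes,
and for equal locality with $\delta=2$ our lower bound is that of \cite{GXY}.

Section~\ref{sect:prelim} recalls the distance bound and the earlier constructions.
Section~\ref{sect:split} defines the codes that we consider.
Sections~\ref{sect:general} and \ref{sect:curve} contain the upper bounds, and Section~\ref{sect:construction} the construction.
Section~\ref{sect:further} gives the explicit codes, and Section~\ref{sect:conclusion} concludes.

\section{Preliminaries} \label{sect:prelim}

\subsection{Notation}

\begin{enumerate}
\item We write $[s]=\{1,\ldots,s\}$. All codes are linear over $\F_q$.
\item For a set $\mathcal{T}$ of coordinates, $\RANK(\mathcal{T})$ is the dimension of the code punctured to $\mathcal{T}$.
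\item There are $s$ classes of symbols. Class $j$ has parameters $r_j\ge1$ and $\delta_j\ge2$,
    and consists of $n_j=m_jN_j$ symbols, where $N_j=r_j+\delta_j-1$ and $m_j\ge1$ is an integer.
\item As in \cite{KimLee17}, the classes are \emph{ordered}:
    $r_1\le\cdots\le r_s$ and $\delta_1\ge\cdots\ge\delta_s$. Equal locality is the case $s=1$.
\item The integer $h\ge1$ is the number of global parity checks, and
    \begin{equation*}
        \delta=\delta_s,\qquad d=h+\delta,\qquad t=\left\lfloor\frac{d-1}{\delta}\right\rfloor.
    \end{equation*}
\item Constants implied in bounds on the length may depend on $s$, $h$ and the pairs $(r_j,\delta_j)$.
    They do not depend on $q$ or on the $m_j$.
\end{enumerate}

\subsection{Unequal Locality and the Distance Bound}

A coordinate $i$ has \emph{$(r,\delta)$-locality} if it lies in a set $\mathcal{S}_i$ of at most $r+\delta-1$ coordinates
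on which the punctured code has distance at least $\delta$.
The Singleton bound then gives $\RANK(\mathcal{S}_i)\le r$.

\begin{definition}[Two locality models] \label{def:models}
A code has \emph{all-symbol locality} with the above parameters if
\begin{equation*}
    n=\sum_j n_j,\qquad k=\sum_j m_jr_j-h,\qquad h<r_s,
\end{equation*}
and its coordinates can be partitioned into sets of sizes $n_j$ whose members have $(r_j,\delta_j)$-locality.
It has \emph{information locality} if
\begin{equation*}
    n=\sum_j n_j+h,\qquad k=\sum_j m_jr_j,
\end{equation*}
and some information set can be partitioned into sets $\mathcal{I}_j$ of sizes $m_jr_j$ whose members have $(r_j,\delta_j)$-locality.
\end{definition}

The condition $h<r_s$ concerns only the last class, and it is absent from the second model.

\begin{lemma} \label{lem:singleton}
In both models, the minimum distance is at most $d=h+\delta$.
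\end{lemma}

\begin{proof}
In both models $n-k=\sum_j m_j(\delta_j-1)+h$.
For all-symbol locality with $k>\sum_{j<s}m_jr_j$, the bound of \cite[Thm.~2]{KimLee17} on the distance is
\begin{equation*}
    n-k+1-\sum_{j<s}m_j(\delta_j-1)
    -\left(\left\lceil\frac{k-\sum_{j<s}m_jr_j}{r_s}\right\rceil-1\right)(\delta_s-1).
\end{equation*}
Since $h<r_s$, the ceiling equals $m_s$ and the expression equals $h+\delta$.

For information locality we use the greedy argument of \cite{Gopalan12,Prakash12}.
Starting from $\mathcal{T}=\emptyset$, run $m_j$ rounds for each $j=1,\ldots,s-1$ in turn, and then $m_s-1$ rounds for $j=s$.
A round for $j$ picks a coordinate $i\in\mathcal{I}_{j'}$, $j'\le j$, that is not determined by $\mathcal{T}$,
and adds $\mathcal{S}_i$ to $\mathcal{T}$.
It raises the rank by at most $r_{j'}\le r_j$.
Thus $\RANK(\mathcal{T})<\sum_{j'\le j}m_{j'}r_{j'}$ before each round for $j$, so a suitable $i$ exists.
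The set $\mathcal{S}_i\setminus\mathcal{T}$ has at least $\delta_{j'}$ elements, as otherwise $i$ would be determined.
Any $\delta_{j'}-1$ of them are determined by the rest of $\mathcal{S}_i$.
Hence the round raises $\gamma=|\mathcal{T}|-\RANK(\mathcal{T})$ by at least $\delta_j-1$.

At the end, $\RANK(\mathcal{T})<k$ and $\gamma\ge\sum_jm_j(\delta_j-1)-(\delta-1)$.
Enlarge $\mathcal{T}$ to a set of rank $k-1$.
A nonzero codeword vanishing on this set has weight at most $n-k+1-\gamma\le h+\delta$.
\end{proof}

\subsection{Long Optimal LRCs}

Let $s=1$ and $t\ge2$.
For $\delta=2$, optimal codes of length $\Omega(q^{1+1/(t-1)})$ are given in \cite{GXY},
together with an upper bound of roughly $q^3$.
Xing and Yuan \cite{XY18} improve the exponent for $7\le d\le10$ and gain a power of $\log q$ for larger $d$.
Recent work also treats $d=6$ with $r=3$ \cite{IZ26}, and local groups that grow with $q$ \cite{MQW26}.

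For general $\delta$, the constructions of \cite{CMST,CS,KWG} assign to each local group a set of evaluation points in $\F_q$,
taken from a packing, a Steiner system or a sparse hypergraph.
A codeword of weight less than $d$ would give a \emph{double cover}.
By this we mean at most $t$ groups, with at least $\delta$ points selected from each,
such that every selected point is selected at least twice.
The point sets are chosen so that no double cover exists.
This approach has an inherent limit.

\begin{remark} \label{rem:barrier}
Let $\delta$ be even. Select $\delta$ points from each group and divide them into two halves.
This makes the groups the edges of a multigraph whose vertices are the $(\delta/2)$-subsets of $\F_q$.
A cycle of length at most $t$ gives a double cover.
By the Moore bound, a family without double covers therefore has
\begin{equation*}
    O\bigl(q^{(\delta/2)(1+1/\lfloor t/2\rfloor)}\bigr)
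\end{equation*}
groups. For bounds of the same kind with odd $\delta$, see \cite{NV08}.
\end{remark}

\begin{example} \label{ex:main}
Consider information locality with $\delta=6$ and $d=61$, so that $t=10$.
A construction that excludes double covers has length $O(q^{3.6})$.
The upper bound recalled in Section~\ref{sect:general} is $O(q^6)$.
\end{example}

\section{Split Codes and Curve Type} \label{sect:split}

\begin{definition}[Split code] \label{def:split}
The coordinates of a \emph{split code} consist of disjoint groups, $m_j$ of size $N_j$ for each $j\in[s]$,
and $u$ \emph{free} coordinates.
Here $u=0$ in the all-symbol model and $u=h$ in the information model.
For a group $\G$ of class $j$, put $\delta_\G=\delta_j$.
The code consists of the vectors $\mathbf{c}$ that satisfy
\begin{equation} \label{eq:checks}
    L_\G\,\mathbf{c}|_\G=0\quad\text{for every group }\G,
    \qquad\qquad
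    \sigma(\mathbf{c})\triangleq\sum_{i=1}^n c_i\mathbf{v}_i=0.
\end{equation}
Here $L_\G$ is a $(\delta_\G-1)\times|\G|$ matrix all of whose maximal minors are nonzero,
and $\mathbf{v}_1,\ldots,\mathbf{v}_n\in\F_q^h$ are the \emph{global columns}.
\end{definition}

A \emph{local word} of $\G$ is a vector that is supported in $\G$ and annihilated by $L_\G$.
Nonzero local words have weight at least $\delta_\G$, and any $\delta_\G$ coordinates of $\G$ support one.
We call $\sigma(\mathbf{w})$ the \emph{syndrome} of $\mathbf{w}$.

\begin{lemma} \label{lem:split}
Suppose that a split code has no nonzero codeword of weight less than $d$.
Then it has the dimension and the locality required by Definition~\ref{def:models}, and it is optimal.
\end{lemma}

\begin{proof}
Every coordinate of a group of class $j$ has $(r_j,\delta_j)$-locality.

In the information model, the $h$ free columns are independent because $h<d$.
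Every choice of local words therefore extends to exactly one codeword.
So $k=\sum_jm_jr_j$, and taking $r_j$ coordinates from each group of class $j$ gives an information set.

In the all-symbol model, a group of class $s$ has at least $d-1=(\delta-1)+h$ coordinates,
and any $d-1$ columns of the parity-check matrix are independent.
The $\delta-1$ local rows of this group and the $h$ global rows are therefore independent on the group.
Hence a dependency among all the rows involves no global row, and then it is trivial.
So $k=\sum_jm_jr_j-h$.

In both cases the distance equals $d$ by Lemma~\ref{lem:singleton}.
\end{proof}

\begin{remark} \label{rem:structure}
For $s=1$ and $m_1\ge2$, every optimal code with information locality is a split code.
Indeed, by the structure theorem of \cite{Prakash12,Kamath14},
the local codes of an optimal code with $r\mid k$ and $r<k$ are $[r+\delta-1,r,\delta]$ MDS codes with disjoint supports.
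Any $k/r$ of them leave $h$ coordinates uncovered, and these serve as the free coordinates.
\end{remark}

\begin{definition}[Curve type]
A split code \emph{uses $Q$ points} if it has a description \eqref{eq:checks}
in which every global column is a scalar multiple of one of $Q$ fixed vectors.
A family of split codes has \emph{curve type} if its members use $O(q)$ points.
\end{definition}

For example, let $f_1,\ldots,f_h$ be functions on a curve with $O(q)$ rational points,
and let $\mathbf{v}_i$ be any multiple of $(f_1(P_i),\ldots,f_h(P_i))^T$.
The rational points $P_i$ may repeat in any manner, and the matrices $L_\G$ may be unrelated to the curve.
Vandermonde columns are the case of the projective line.

\section{Upper Bounds for All Split Codes} \label{sect:general}

The following packing bounds are of the kind proved for equal locality in \cite{GXY,CMST,CS}.
In particular, the bound $O(q^\delta)$ for information locality should be credited to \cite{CS}.
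We include the short proof for unequal classes.

\begin{proposition}[Length upper bound for split codes] \label{prop:general}
Consider an optimal split code and a class $j$ with $d>2\delta_j$. Then
\begin{enumerate}
\item $m_j\le2q^{2\delta_j-\delta}$ in the information model,
\item $m_j\le1+2q^{2\delta_j-1}$ in the all-symbol model.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $e=d-1-2\delta_j$.
We choose a space $W$ of vectors that satisfy all the local checks and are supported in a fixed set of at most $e$ coordinates.

In the information model, let $W$ consist of all vectors supported in $e$ of the free coordinates.
In the all-symbol model, let $W=0$ if $h\le2\delta_j$.
Otherwise, set aside one group of class $s$, and let $W$ consist of its local words supported in $e$ fixed coordinates.
In this last case $\dim W=e-(\delta-1)=h-2\delta_j$.

The map $\sigma$ is injective on $W$ because $e<d$.
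Thus $\F_q^h/\sigma(W)$ has dimension $2\delta_j-\delta+1$ in the information model,
and dimension at most $2\delta_j$ in the all-symbol model.

Take a local word of weight $\delta_j$ from each group of class $j$ that was not set aside.
A linear relation modulo $\sigma(W)$ among the syndromes of one or two of these words
would give a nonzero codeword of weight at most $2\delta_j+e=d-1$.
Hence these syndromes span distinct lines of the quotient.
A space of dimension $a$ has at most $2q^{a-1}$ lines, which gives both bounds.
\end{proof}

\section{Upper Bound for Codes of Curve Type} \label{sect:curve}

Proposition~\ref{prop:general} compares two groups at a time.
When few points are used, we can instead find many groups whose syndromes lie in a space of small dimension.
The next lemma supplies them.

\begin{lemma} \label{lem:graph}
Let $\rho,\kappa\ge1$ be integers.
A loopless multigraph with $V$ vertices and more than $V(V^{1/\rho}+\kappa)$ edges
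has a subgraph with $e$ edges and $e-\kappa+1$ vertices, for some $1\le e\le2\rho\kappa$.
\end{lemma}

\begin{proof}
See Appendix~\ref{sect:appx}.
\end{proof}

\begin{theorem}[Length upper bound for curve type] \label{thm:curve}
Suppose that an optimal split code uses $Q$ points.
Let $j$ be a class with
\begin{equation*}
    \rho\triangleq\left\lfloor\frac{d-1}{2\delta_j^2}\right\rfloor\ge1.
\end{equation*}
Then
\begin{equation*}
    m_j\le2Q^{\delta_j-1}\bigl((2Q)^{1/\rho}+\delta_j\bigr).
\end{equation*}
\end{theorem}

\begin{proof}
Suppose that the inequality fails.
Label each coordinate by one of the $Q$ fixed vectors of which its global column is a multiple.
In each group $\G$ of class $j$, choose $\delta_j$ coordinates in some order,
and a nonzero local word $\mathbf{w}_\G$ supported on them.
The syndrome of $\mathbf{w}_\G$ lies in the span of the $\delta_j$ labels.

At least $m_j/Q^{\delta_j-2}$ groups have the same first $\delta_j-2$ labels.
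Regard each of these groups as an edge joining its last two labels, taken in two disjoint copies of the label set.
This multigraph has $2Q$ vertices and more than $2Q((2Q)^{1/\rho}+\delta_j)$ edges.
Lemma~\ref{lem:graph} with $\kappa=\delta_j$ gives $e\le2\rho\delta_j$ groups whose edges cover at most $e-\delta_j+1$ vertices.

The $e$ syndromes of these groups lie in a space of dimension at most
\begin{equation*}
    (\delta_j-2)+(e-\delta_j+1)=e-1.
\end{equation*}
Some nontrivial combination of the words $\mathbf{w}_\G$ is therefore a codeword.
It is nonzero because the groups are disjoint.
Its weight is at most $e\delta_j\le2\rho\delta_j^2\le d-1$, a contradiction.
\end{proof}

\begin{remark} \label{rem:conjecture}
The proof uses only that the distance is at least $d$.
The number of global checks and the localities $r_j$ play no part.
For $\delta=2$, it follows that every family of curve type with disjoint groups, fixed locality and distance $d$
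has length $O(q^{1+O(1/d)})$.
This is the conjecture of \cite{XY18} for such families, including those with $d>r+1$.
\end{remark}

\section{Optimal Code Construction} \label{sect:construction}

We now attain the exponent $\delta_j-1$ with Vandermonde columns.
The evaluation points are chosen independently, so double covers will be plentiful.
To become a codeword, however, a dependency among the global columns must also satisfy $\delta_\G-1$ local equations in every group that it meets.
Choosing the local matrices independently of the points makes this unlikely.

\begin{construction}[Vandermonde LRC with random local codes] \label{cnstrct}
Assume $q\ge h$.
\begin{enumerate}
\item Create $2m_j$ groups of class $j$ for each $j\in[s]$, and $u$ free coordinates.
\item Give the free coordinates distinct points $a_i\in\F_q$.
    Give every other coordinate an independent uniform point $a_i\in\F_q$.
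    Set $\mathbf{v}_i=(1,a_i,\ldots,a_i^{h-1})^T$.
\item Choose all entries of all matrices $L_\G$ uniformly in $\F_q$, independently of each other and of the points.
\item Mark each group $\G$ for which $L_\G$ has a zero maximal minor.
    Also mark every group met by a nonzero solution of \eqref{eq:checks}
    that has weight less than $d$ and meets at most $t$ groups.
\item Keep $m_j$ unmarked groups of class $j$ for each $j$, together with the free coordinates, and delete all other groups.
    If some class has too few unmarked groups, declare failure.
\end{enumerate}
\end{construction}

The analysis rests on one estimate.
A coincidence between evaluation points can multiply the number of global dependencies by $q$,
but it has probability $O(1/q)$, and the two effects cancel.

\begin{lemma} \label{lem:support}
Let $\E$ be a nonempty set of at most $d-1$ coordinates, and let $\G_1,\ldots,\G_\tau$ be the groups that it meets.
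After Step~3, the probability that \eqref{eq:checks} has a solution with support exactly $\E$ is at most
\begin{equation*}
    A\,q^{\delta-2}\prod_{l=1}^{\tau}q^{1-\delta_{\G_l}},\qquad\text{where }A=2(1+d^d).
\end{equation*}
\end{lemma}

\begin{proof}
Suppose that the points $a_i$, $i\in\E$, take $|\E|-\nu$ distinct values.
The corresponding Vandermonde columns have rank $\min(h,|\E|-\nu)$.
The space $K$ of vectors supported in $\E$ with zero syndrome therefore satisfies
\begin{equation*}
    \dim K=\max(|\E|-h,\nu)\le\max(\delta-1,\nu).
\end{equation*}
So $K$ contains at most $2q^{-1}(q^{\delta-1}+q^\nu)$ lines.

Fix the points, and a line of $K$ spanned by a vector $\mathbf{c}$ with support $\E$.
Each restriction $\mathbf{c}|_{\G_l}$ is nonzero.
The vectors $L_{\G_l}\mathbf{c}|_{\G_l}$ are thus uniform and independent,
and they all vanish with probability $\prod_lq^{1-\delta_{\G_l}}$.
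Summing over the lines and averaging over the points, we bound the required probability by
\begin{equation} \label{eq:average}
    2q^{-1}\bigl(q^{\delta-1}+\mathbb{E}[q^\nu]\bigr)\prod_{l=1}^\tau q^{1-\delta_{\G_l}}.
\end{equation}

Now reveal the points of $\E$ one by one, beginning with those of the free coordinates, which are distinct.
Each later point repeats an earlier one with conditional probability at most $(d-1)/q$,
and $\nu$ is the number of repetitions. Hence
\begin{equation*}
    \mathbb{E}[q^\nu]\le\left(1+\frac{d-1}{q}(q-1)\right)^{|\E|}\le d^d.
\end{equation*}
Substituting this into \eqref{eq:average} proves the lemma.
\end{proof}

\begin{theorem}[Long optimal codes with unequal locality] \label{thm:main}
Fix ordered parameters $(r_j,\delta_j)_{j\in[s]}$, an integer $h$ for which $t\ge2$, and one of the two models of Definition~\ref{def:models}.
There is a constant $\varepsilon>0$ such that, for every prime power $q$ and all integers
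\begin{equation*}
    1\le m_j\le\varepsilon\,q^{\delta_j-1+1/(t-1)},\qquad j\in[s],
\end{equation*}
Construction~\ref{cnstrct} succeeds with probability at least $1/2$.
Whenever it succeeds, it produces an optimal split code that uses $q$ points.
\end{theorem}

\begin{proof}
First suppose that the construction succeeds.
The retained local matrices have nonzero maximal minors, so the result is a split code.
Let $\mathbf{c}$ be a nonzero codeword of weight less than $d$.
It meets some group, since the free columns are independent.
It has weight at least $\delta$ in every group that it meets, so it meets at most $t$ groups.
Extended by zeros on the deleted groups, it is a solution of the kind considered in Step~4.
The groups that it meets would then have been marked, a contradiction.
The code is therefore optimal by Lemma~\ref{lem:split}.

It remains to bound the probability that a fixed group $\G$ is marked.
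Let $N=\max_jN_j$.
The matrix $L_\G$ has at most $2^N$ maximal minors, each a nonzero polynomial of degree at most $N$ in the entries.
By the Schwartz--Zippel lemma, one of them vanishes with probability at most $2^NN/q$.

For any $\tau\le t$ groups, at most $B=2^{h+tN}$ sets of coordinates meet exactly these groups.
Put
\begin{equation*}
    Z=\sum_{\G'}q^{1-\delta_{\G'}}=\sum_{j=1}^s2m_jq^{1-\delta_j}\le2s\varepsilon\,q^{1/(t-1)},
\end{equation*}
where the first sum runs over all groups created in Step~1.
We sum the bound of Lemma~\ref{lem:support} over the sets $\E$ that meet $\G$ and $\tau-1$ other groups.
If $2s\varepsilon\le1$, the probability that a solution of low weight marks $\G$ is at most
\begin{align*}
    \sum_{\tau=1}^tAB\,q^{\delta-2}q^{1-\delta_\G}Z^{\tau-1}
    &\overset{(a)}{\le}AB\sum_{\tau=1}^tq^{-1}Z^{\tau-1}\\
    &\overset{(b)}{\le}AB\left(\frac1q+2st\varepsilon\right).
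\end{align*}
Here (a) uses $\delta_\G\ge\delta$, and (b) uses $Z^{\tau-1}\le2s\varepsilon q$ for $2\le\tau\le t$.

Choose $\varepsilon\le1/(16ABs^2t)$.
The hypothesis $1\le\varepsilon q^{\delta-1+1/(t-1)}$ implies $q^\delta\ge1/\varepsilon$.
By decreasing $\varepsilon$, we may therefore assume that $q\ge8s(2^NN+AB)$, which also gives $q\ge h$.
Every group is then marked with probability at most $1/(4s)$.
By Markov's inequality, more than $m_j$ of the $2m_j$ groups of class $j$ are marked with probability at most $1/(2s)$.
A union bound over the $s$ classes completes the proof.
\end{proof}

For fixed parameters, Step~4 can be carried out in time polynomial in $q$ by enumerating all vectors of weight less than $d$.
An optimal code can thus be found and verified in expected polynomial time.

Taking $q$ to be the smallest admissible power of two gives the following form of the theorem.

\begin{corollary}[Field size for unequal locality] \label{cor:field}
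In the setting of Theorem~\ref{thm:main}, for all $m_1,\ldots,m_s$ there is an optimal code over a field of characteristic two and size
\begin{equation*}
    O\Bigl(\max_{j\in[s]}n_j^{1/(\delta_j-1+1/(t-1))}\Bigr).
\end{equation*}
\end{corollary}

Thus, when $k>\sum_jm_jr_j-r_s$, $d>2\delta$ and the local parameters are fixed,
the bound of \cite{KimLee17} is attained over fields of sublinear size.
For equal locality, the lower and upper bounds combine as follows.

\begin{corollary}[Maximum length for equal locality] \label{cor:equal}
Fix $r\ge1$, $\delta\ge2$ and $d>2\delta$.
\begin{enumerate}
\item The maximum length of an optimal code with $(r,\delta)$ information locality, distance $d$ and $r\mid k$
    is $\Omega(q^{\delta-1+1/(t-1)})$ and $O(q^\delta)$.
\item If $r>d-\delta$, the maximum length of an optimal split code with all-symbol $(r,\delta)$-locality and distance $d$
    is $\Omega(q^{\delta-1+1/(t-1)})$ and $O(q^{2\delta-1})$.
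\item In either case, suppose that $d>2\delta^2$, and fix $C\ge1$.
    The maximum length among the codes that use at most $Cq$ points is
    \begin{equation*}
        \Omega\bigl(q^{\delta-1+1/(t-1)}\bigr)\quad\text{and}\quad
        O\bigl(q^{\delta-1+1/\lfloor(d-1)/(2\delta^2)\rfloor}\bigr).
    \end{equation*}
    For fixed $\delta$, both exponents are $\delta-1+\Theta(1/d)$.
\end{enumerate}
\end{corollary}

\begin{proof}
The lower bounds are Theorem~\ref{thm:main} with $s=1$.
The upper bounds in 1) and 2) follow from Proposition~\ref{prop:general} and Remark~\ref{rem:structure},
and the one in 3) follows from Theorem~\ref{thm:curve}.
\end{proof}

\begin{example}
For the parameters of Example~\ref{ex:main}, there are optimal codes of length $\Omega(q^{5+1/9})$ for every $r$.
The exponent of the maximum length thus lies between $5+1/9$ and $6$,
whereas excluding double covers cannot give more than $3.6$.
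\end{example}

\begin{example}
Consider all-symbol locality with $(r_1,\delta_1)=(8,6)$, $(r_2,\delta_2)=(20,2)$ and $d=21$.
Theorem~\ref{thm:main} gives optimal codes with $\Omega(q^{5+1/9})$ symbols in the first class and $\Omega(q^{1+1/9})$ in the second.
\end{example}

\section{Further Results} \label{sect:further}

When the locality is small, the exponent $\delta_j$ can be reached explicitly.
The idea, familiar from BCH and Goppa codes \cite{MS77}, is to use poles outside $\F_q$.
Recall that there are at least $q^a/(2a)$ monic irreducible polynomials of degree $a$ over $\F_q$.

\subsection{Beyond Curve Type with Unequal Locality}

\begin{proposition} \label{prop:explicit}
In the all-symbol model, suppose that $r_j\le\delta_j-\delta+1$ for all $j<s$, and that $q\ge\max_jN_j$.
Then an optimal split code exists whenever $n_s\le q$ and $m_j\le q^{\delta_j}/(2s\delta_j)$ for all $j<s$.
\end{proposition}

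\begin{proof}
We attach to each local word of a group $\G$ a rational function $R_\G(z)$ that depends linearly on the word.

Give the coordinates of class $s$ distinct points $a_i\in\F_q$.
For a group of this class, use the local checks $\sum_{i\in\G}c_ia_i^l=0$, $0\le l\le\delta-2$,
and put $R_\G=\sum_{i\in\G}c_i/(z-a_i)$.

Give each group of class $j<s$ its own monic irreducible polynomial $\pi_\G$ of degree $\delta_j$.
Use any $[N_j,r_j,\delta_j]$ MDS local code, and identify it linearly with the space of polynomials $p_\G$ of degree less than $r_j$.
Put $R_\G=p_\G/\pi_\G$.

In both cases, the expansion of $R_\G$ in powers of $z^{-1}$ has no terms before $z^{-\delta}$.
As the $h$ global checks, require that the coefficients of $z^{-\delta},\ldots,z^{-(d-1)}$ in $R=\sum_\G R_\G$ vanish.
For a nonzero codeword, $R\ne0$ by the uniqueness of partial fractions.
Since $R$ vanishes to order at least $d$ at infinity, its denominator has degree at least $d$.
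Each group contributes to this degree at most the weight of its local word.
So the codeword has weight at least $d$, and Lemma~\ref{lem:split} applies.
\end{proof}

For $d>4\delta_j^2$ and large $q$, these codes have more groups of class $j$ than Theorem~\ref{thm:curve} allows for curve type.

\subsection{Information Locality One}

\begin{proposition}
For $r=1$ and $d>2\delta$, the maximum length of an optimal code with $(r,\delta)$ information locality is $\Theta(q^\delta)$.
\end{proposition}

\begin{proof}
The upper bound is in Corollary~\ref{cor:equal}.
For the lower bound, let $q\ge h$.
Take one information symbol $c_\pi$ for each monic irreducible polynomial $\pi$ of degree $\delta$, and store it $\delta$ times.
In the free coordinates, store the values of $\sum_\pi c_\pi/\pi(z)$ at $h$ distinct points of $\F_q$.
If $\tau\ge1$ information symbols are nonzero, this function has a nonzero numerator of degree at most $(\tau-1)\delta$.
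The weight of the codeword is then at least $\tau\delta+h-(\tau-1)\delta=d$.
\end{proof}

\section{Conclusion} \label{sect:conclusion}

For every fixed distance $d>2\delta$, there are optimal LRCs whose length is a power of $q$ with exponent greater than $\delta-1$.
Under unequal locality, each class attains the exponent of its own local distance.
The result is within a factor $q$ of the best possible for information locality,
and its exponent is best possible up to $O(1/d)$ for codes of curve type.
Two questions remain open.
The first is whether the converse holds for all codes with equal locality $r\ge2$; for $\delta=2$ this includes the conjecture of Xing and Yuan.
The second is whether optimal codes with all-symbol locality can have superlinear length when $d$ is much larger than $r+\delta$.

\appendices

\section{Proof of Lemma \ref{lem:graph}} \label{sect:appx}

\begin{proof}
Put $\Delta=V^{1/\rho}+\kappa$, and repeatedly delete a vertex of degree at most $\Delta$.
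This removes at most $V\Delta$ edges, so we are left with a nonempty multigraph in which all degrees exceed $\Delta$.
Grow a breadth-first search tree to depth $\rho$ from any vertex.
Call an edge \emph{extra} if it is not in the tree and has an endpoint of depth less than $\rho$.
Both endpoints of an extra edge belong to the tree.

Suppose that there are fewer than $\kappa$ extra edges.
Then every vertex of depth less than $\rho$ has more than $\Delta-1-(\kappa-1)=V^{1/\rho}$ children.
This gives more than $V$ vertices of depth $\rho$, which is impossible.

So we can choose $\kappa$ extra edges.
Take their union with the tree paths from their endpoints to the root.
Each extra edge, together with its two paths, accounts for at most $1+(\rho-1)+\rho=2\rho$ edges.
The union consists of a tree and $\kappa$ further edges.
It therefore has $e\le2\rho\kappa$ edges and $e-\kappa+1$ vertices.
\end{proof}

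\begin{thebibliography}{99}

\bibitem{Gopalan12}
P.~Gopalan, C.~Huang, H.~Simitci, and S.~Yekhanin, ``On the locality of codeword symbols,''
\emph{IEEE Trans. Inf. Theory}, vol.~58, no.~11, pp. 6925--6934, 2012.

\bibitem{Prakash12}
N.~Prakash, G.~M. Kamath, V.~Lalitha, and P.~V. Kumar, ``Optimal linear codes with a local-error-correction property,''
in \emph{Proc. IEEE ISIT}, 2012, pp. 2776--2780.

\bibitem{Kamath14}
G.~M. Kamath, N.~Prakash, V.~Lalitha, and P.~V. Kumar, ``Codes with local regeneration and erasure correction,''
\emph{IEEE Trans. Inf. Theory}, vol.~60, no.~8, pp. 4637--4660, 2014.

\bibitem{Kadhe16}
S.~Kadhe and A.~Sprintson, ``Codes with unequal locality,'' in \emph{Proc. IEEE ISIT}, 2016, pp. 435--439.

\bibitem{Zeh16}
A.~Zeh and E.~Yaakobi, ``Bounds and constructions of codes with multiple localities,''
in \emph{Proc. IEEE ISIT}, 2016, pp. 640--644.

\bibitem{Chen17}
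B.~Chen, S.-T. Xia, and J.~Hao, ``Locally repairable codes with multiple $(r_i,\delta_i)$-localities,''
in \emph{Proc. IEEE ISIT}, 2017, pp. 2038--2042.

\bibitem{KimLee17}
G.~Kim and J.~Lee, ``Locally repairable codes with unequal local erasure correction,'' arXiv preprint, 2017.

\bibitem{MK19}
U.~Mart\'inez-Pe\~nas and F.~R. Kschischang,
``Universal and dynamic locally repairable codes with maximal recoverability via sum-rank codes,''
\emph{IEEE Trans. Inf. Theory}, vol.~65, no.~12, 2019.

\bibitem{Tamo14}
I.~Tamo and A.~Barg, ``A family of optimal locally recoverable codes,''
\emph{IEEE Trans. Inf. Theory}, vol.~60, no.~8, pp. 4661--4676, 2014.

\bibitem{GXY}
V.~Guruswami, C.~Xing, and C.~Yuan, ``How long can optimal locally repairable codes be?'' arXiv:1807.01064.

\bibitem{XY18}
C.~Xing and C.~Yuan, ``Construction of optimal locally recoverable codes and connection with hypergraph,'' arXiv:1811.09142.

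\bibitem{CMST}
H.~Cai, Y.~Miao, M.~Schwartz, and X.~Tang, ``On optimal locally repairable codes with super-linear length,'' arXiv:1812.11942.

\bibitem{CS}
H.~Cai and M.~Schwartz, ``On optimal locally repairable codes and generalized sector-disk codes,'' arXiv:2001.02909.

\bibitem{KWG}
X.~Kong, X.~Wang, and G.~Ge, ``New constructions of optimal locally repairable codes with super-linear length,'' arXiv:2012.15094.

\bibitem{XY22}
C.~Xing and C.~Yuan, ``Construction of optimal $(r,\delta)$-locally recoverable codes and connection with graph theory,''
\emph{IEEE Trans. Inf. Theory}, vol.~68, no.~7, pp. 4320--4328, 2022.

\bibitem{IZ26}
F.~Ihringer and Y.~Zhou, ``On the construction of large local arcs,'' arXiv:2602.23692.

\bibitem{MQW26}
L.~Ma, Y.~Qi, and Y.~Wang, ``Optimal $(r,\delta)$-locally repairable codes of quadratic length from Kummer extensions,''
arXiv:2612.03075.

\bibitem{NV08}
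A.~Naor and J.~Verstra\"ete, ``Parity check matrices and product representations of squares,''
\emph{Combinatorica}, vol.~28, no.~2, 2008.

\bibitem{MS77}
F.~J. MacWilliams and N.~J.~A. Sloane, \emph{The Theory of Error-Correcting Codes}. North-Holland, 1977.

\end{thebibliography}

\end{document}
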